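\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\sym}{\mathfrak S}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bV}{\mathbf V}
\newcommand{\bG}{\mathbf G}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Det}{\mathrm{det}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}

\title[Matrix invariants and the center of the walled Brauer algebra]
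{Matrix invariants and the exponential growth of the center of the walled Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the center of the walled Brauer algebra $B_{r,s}(\delta)$ is exponentially large when the ground field has characteristic $p$ and $\delta\in\Fp$. The same holds for the quantized walled Brauer algebra $H_{r,s}(q,\rho)$ over any field, when $q^2\ne1$ is a root of unity and $\rho\in\pm q^{\Z}$. If $e$ denotes the quantum characteristic, the dimension of the center is at least $4^{\min(r,s)/(5e)}$ for all large $r$ and $s$. The supersymmetric polynomials in the Jucys-Murphy elements, which give the whole center of $B_{r,s}(\delta)$ in characteristic zero, span only $\exp(O(\sqrt{r+s}))$ dimensions. The new central elements are obtained from the invariants of two matrices by means of the Steinberg module and the Frobenius morphism. For $B_{r,s}(\delta)$, exponentially many of them are independent modulo the algebra generated by all the Jucys-Murphy elements. We also prove exponential growth for the center of the Brauer algebra in odd characteristic, along arithmetic progressions of degrees.
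\end{abstract}

\maketitle

\section*{Introduction}

By the work of Jucys and Murphy \cite{Jucys,Murphy}, the center of the group algebra of the symmetric group $\sym_n$ consists of the symmetric polynomials in the elements
\[
\sum_{i=1}^{k-1}(i,k)\qquad(1\le k\le n).
\]
This description does not require semisimplicity, and it holds over every field. Francis and Graham proved the corresponding statement for Hecke algebras \cite{FG}, and Brundan proved it for degenerate cyclotomic Hecke algebras \cite{Br08}; see \cite{HMSW} for the cyclotomic Hecke algebras. In the theorems of Murphy, Francis-Graham and Brundan, the dimension of the center is independent of the field and of the parameters.

The \emph{walled Brauer algebra} $B_{r,s}(\delta)$ of Koike and Turaev \cite{Koike,Turaev} replaces the symmetric group in the Schur-Weyl duality for mixed tensors. Its quantization $H_{r,s}(q,\rho)$ is due to Kosuda-Murakami and Leduc \cite{KM,Leduc}. Morton conjectured that the center of the quantized algebra is generated by supersymmetric power sums in certain Murphy operators \cite{Morton}. Following a question of Brundan and Stroppel \cite{BS}, Sartori and Stroppel made a similar conjecture for $B_{r,s}(\delta)$ \cite{SS}. Jung and Kim \cite{JK} proved that the supersymmetric polynomials in the Jucys-Murphy elements give the center of the complex algebra $B_{r,s}(\delta)$ when it is semisimple, and the center of $H_{r,s}(q,\rho)$ over $\C(q,\rho)$. They conjectured that the first statement holds for all $\delta\in\C$. This was proved for $s=1$ in \cite{CDPSW}, and in general by Hirota \cite{Hirota}. In all of these cases the dimension of the center is the number of cell modules,
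\[
|\Lambda_{r,s}|=\sum_{t=0}^{\min(r,s)}\mathsf p(r-t)\,\mathsf p(s-t)=\exp\bigl(O(\sqrt{r+s})\bigr),
\]
where $\mathsf p$ is the partition function.

These results leave open the cases of positive characteristic and of roots of unity. In this paper we show that the analogy with the symmetric group fails there. Let $e<\infty$ be the quantum characteristic, and suppose that the loop parameter is integral. Our main theorem (Theorem \ref{thm:main}) states that over any field, and for all sufficiently large $r$ and $s$,
\[
4^{\min(r,s)/(5e)}\ \le\ \dim Z(H_{r,s})\ \le\ \mathsf p(r+s)\binom{r+s}{r}.
\]
Here $H_{r,s}$ stands for either algebra. Thus $\dim Z(H_{r,r})$ grows exponentially with $r$. In particular, the center does not commute with specialization, and no family of central elements defined for generic parameters can generate it (Corollary \ref{cor:generic}). Together with Hirota's theorem, this determines the fields and parameters for which the centers of all the $B_{r,s}(\delta)$ have the generic dimension (Corollary \ref{cor:dichotomy}). We show further that in characteristic $p$ the center is not contained in the algebra generated by the Jucys-Murphy elements (Theorem \ref{thm:GZ}). The center of the Brauer algebra, studied by Shalile \cite{Shalile}, also grows exponentially in odd characteristic (Theorem \ref{thm:brauer}). We do not determine these centers, and we do not claim that the constant $5e$ is optimal.

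The lower bound comes from an embedding
\[
\bigl(\kk[M_N\times M_N]^{GL_N}_{a,b}\bigr)^*\hookrightarrow Z(H_{r,s})
\]
of the dual of a bihomogeneous piece of the ring of invariants of two $N\times N$ matrices (Proposition \ref{prop:embedding}). It is built in two steps. First, by bending strands, we obtain central elements of $H_{r,s}$ from modules of the Hecke algebra of $\sym_{r+s}$ on which the last Jucys-Murphy element has a prescribed value. Simple modules of this kind are known as Jantzen-Seitz modules \cite{JS,FLOTW}. Secondly, we find large modules with this property in the Frobenius twisted part of tensor space. The tools for the second step are Donkin's theorems on tilting modules and on matrix invariants \cite{Do92,Do93,Do98}.

Section 1 collects the facts we need on tangles, quantum groups and cores. Section 2 contains the criterion for centrality and the eigenvalue calculation. In Section 3 we construct the embedding and prove the main theorem. Section 4 compares the center with the Gelfand-Zetlin subalgebra, and Section 5 treats the Brauer algebra.

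\section{Walled Brauer algebras and quantum general linear groups}

Let $\kk$ be a field. We assume that it is algebraically closed, since the dimension of a center is unchanged by field extension. We fix $d\in\Z$ and work in one of the following cases:
\begin{enumerate}
\item[(C)] $q=1$, $\kk$ has characteristic $p>0$, and $e:=p$;
\item[(Q)] $q\in\kk^\times$, and $q^2$ has finite order $e\ge2$.
\end{enumerate}
Let $[c]$ be the value at $q$ of the Laurent polynomial $(v^c-v^{-c})/(v-v^{-1})$, and set
\[
\xi:=q-q^{-1},\qquad \rho:=q^d,\qquad\delta:=[d].
\]
The scalar $q^c[c]$ depends only on $c$ modulo $e$, and
\begin{equation}\label{eq:vanish}
\delta+\rho\,q^c[c]=q^c[d+c]=0\qquad\text{if } c\equiv-d \pmod e .
\end{equation}

\subsection{Quantized walled Brauer algebras}
We use the oriented skein category \cite{Turaev,Br17}. Its objects are the words in $\uparrow$ and $\downarrow$. Its morphisms are linear combinations of framed oriented tangles, subject to three relations: the positive crossing $S$ satisfies $S-S^{-1}=\xi$, a positive curl equals $\rho$, and a circle equals $\delta$. The \emph{quantized walled Brauer algebra} is
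\[
H_{r,s}=H_{r,s}(q,\rho):=\End(\uparrow^r\downarrow^s).
\]
It is generated by the crossings $S_i$ $(i\ne r)$ of adjacent strands and by the tangle $E$ with a cap and a cup joining the positions $r$ and $r+1$ (see \cite{DDS} and \cite[Section 6]{JK}). In case (C) it is the walled Brauer algebra $B_{r,s}(\delta)$. The substitution $E\mapsto-E$ changes $(\rho,\delta)$ to $(-\rho,-\delta)$, so our results also cover $\rho=-q^d$.

The algebra $H_n:=\End(\uparrow^n)$ is the Hecke algebra of $\sym_n$. It has a basis of positive permutation braids $S_w$, and the coefficient of $S_1$, for the identity permutation $w=1$, defines a nondegenerate trace form $\tau$. Its \emph{Jucys-Murphy elements} are
\[
J_k:=\sum_{i<k}S_{(i,k)} .
\]
The element $J_n$ commutes with $H_{n-1}$. In terms of the simple crossings, we have
\begin{equation}\label{eq:JM}
J_n=S_{n-1}J_{n-1}S_{n-1}+S_{n-1},\qquad
1+\xi J_n=(S_{n-1}\cdots S_2S_1)(S_1S_2\cdots S_{n-1}).
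\end{equation}

\subsection{Quantum general linear groups}
Let $V$ have basis $v_1,\dots,v_N$. The algebra $H_n$ acts on $V^{\otimes n}$ through the operator
\begin{equation}\label{eq:action}
S(v_\alpha\otimes v_\beta)=
\begin{cases}
q\,v_\beta\otimes v_\alpha&\text{if }\alpha\ge\beta,\\
q^{-1}v_\beta\otimes v_\alpha+\xi\,v_\alpha\otimes v_\beta&\text{if }\alpha<\beta.
\end{cases}
\end{equation}
The associated quantum group $G=G(N)$ is the quantum general linear group of Dipper and Donkin \cite{DD}, with Hecke operator $q^{-1}S^{-1}$ and parameter $q^{-2}$. In case (C) it is $GL_N$. We write $L(\la)$, $\Delta(\la)$, $\nabla(\la)$ and $T(\la)$ for its simple, Weyl, dual Weyl and indecomposable tilting modules, and $\Det$ for the determinant module. A dot, as in $\dot G$, $\dot V$ and $\dot T(\la)$, refers to the ordinary group $GL_N$ over $\kk$. All modules are finite dimensional. We use the following known facts.

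\begin{enumerate}[(G1)]
\item The $G$-modules form a rigid braided category, and the braiding of $V\otimes V$ is $S$ \cite{Hayashi}. We have $\Ext^1(\Delta(\la),\nabla(\mu))=0$, and tensor products of tilting modules are tilting \cite{Do98}.

\item The map $H_n\to\End_G(V^{\otimes n})$ is surjective \cite{DPS}. The indecomposable summands of $V^{\otimes n}$ are the $T(\la)$ for the $e$-regular partitions $\la$ of $n$ with at most $N$ rows. The blocks of $H_n$ are labelled by $e$-cores. The block idempotent labelled by $\kappa$ projects onto the summands $T(\la)$ for which $\la$ has $e$-core $\kappa$, and all their Weyl factors have $e$-core $\kappa$. The central element $J_1+\dots+J_n$ acts on a simple submodule $L(\la)$ by $\sum q^c[c]$, summed over the contents $c$ of the boxes of $\la$. See \cite{DJ} and \cite[Chapter 4]{Do98}.

\item There is a Frobenius twist $U\mapsto U^F$ from $\dot G$-modules to $G$-modules. It is monoidal and fully faithful, and its image is closed under subquotients. The Frobenius kernel $G_1$ acts trivially on $U^F$. If $\mu$ is dominant and $\mu_i-\mu_{i+1}<e$ for $i<N$, then $L(\mu+e\la)\simeq L(\mu)\otimes\dot L(\la)^F$. For $x\ge0$ put
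\[
\kappa_x:=\bigl(x+(e-1)(N-1),\ \dots,\ x+(e-1),\ x\bigr),\qquad \St_x:=L(\kappa_x).
\]
The \emph{Steinberg module} $\St_x$ is simple and projective over $G_1$, and
\[
T(\kappa_x+e\la)\simeq\St_x\otimes\dot T(\la)^F .
\]
See \cite[Chapter 3]{Do98}.

\item The group $\bG=G(N+l)$ has the Levi subgroup $G\times G'$, where $G'=G(l)$. For a polynomial $\bG$-module $M$, let $M_i$ be the sum of the weight spaces whose last $l$ coordinates add up to $i$. It is a $G\times G'$-module. Suppose that $\la$ has first $N$ rows $\mu$ and remaining rows $\gamma$. Then $\Delta(\la)_i=0$ for $i<|\gamma|$, and $\Delta(\la)_{|\gamma|}\simeq\Delta(\mu)\boxtimes\Delta(\gamma)$. The same holds for $\nabla$. See \cite[Section 4.2]{Do98}.
\end{enumerate}

The next lemma is a form of Donkin's truncation argument \cite{Do93}.

\begin{lemma}\label{lem:trunc}
Let $M$ be a polynomial tilting $\bG$-module with $M_i=0$ for $i<j$. Then $M_j$ is a tilting $G\times G'$-module, and $\End_{\bG}(M)\to\End_{G\times G'}(M_j)$ is surjective.
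\end{lemma}

\begin{proof}
The sections of a $\Delta$-filtration or a $\nabla$-filtration of $M$ are labelled by partitions with at least $j$ boxes below row $N$. Hence the first claim follows from (G4). Since $\Ext^1(\Delta,\nabla)=0$ for both groups, induction on the two filtrations reduces the second claim to the surjectivity of
\[
\Hom_\bG(\Delta(\la),\nabla(\mu))\to\Hom_{G\times G'}(\Delta(\la)_j,\nabla(\mu)_j)
\]
for such partitions $\la$ and $\mu$. The target is zero unless $\la=\mu$ has exactly $j$ boxes below row $N$. In that case it is one-dimensional, and the canonical map $\Delta(\la)\to\nabla(\la)$ has nonzero restriction because it is nonzero on the highest weight space.
\end{proof}

\subsection{Cores}
The \emph{$\beta$-set} of a partition $\la$ is $\{\la_i-i\mid i\ge1\}$. A partition is an $e$-core if and only if its $\beta$-set is closed under subtracting $e$. We write $(\kappa_x,\gamma)$ for the partition with first $N$ rows $\kappa_x$ and remaining rows $\gamma$.

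\begin{lemma}\label{lem:cores}\
\begin{enumerate}[\rm(1)]
\item For all integers $u$ and $v$, there is an $e$-core whose first part is congruent to $u$ and whose size is congruent to $v$ modulo $e$.
\item If $(x,\gamma)$ is an $e$-core, then so are $\gamma$ and $(\kappa_x,\gamma)$. A partition with $e$-core $(\kappa_x,\gamma)$ has at least $|\gamma|$ boxes below row $N$. Those with exactly $|\gamma|$ such boxes are the partitions $(\kappa_x+e\la,\gamma)$, where $\la$ has at most $N$ rows, and they are $e$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $1\le u,v\le e$. Start from the set of negative integers. Adjoin $u-1+ei$ for $0\le i<v$, and delete the $v$ largest negative integers congruent to $u-2$. The result is the $\beta$-set of an $e$-core with first part $u+e(v-1)$. Its size is the sum of the adjoined numbers minus the sum of the deleted ones, which is congruent to $v$.

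(2) Up to translation, the $\beta$-set of $\gamma$ is obtained from that of $(x,\gamma)$ by deleting the largest element $x-1$. That of $(\kappa_x,\gamma)$ is obtained by adjoining $x-1+ei$ for $1\le i<N$. So both are $e$-cores. A partition contains its core, which gives the inequality. If equality holds, the lower rows are exactly $\gamma$. Passing to the core moves elements of the $\beta$-set within their residue classes, so the $N$ largest elements lie in the same class as those of $(\kappa_x,\gamma)$. This gives the stated form, and conversely every partition of this form has core $(\kappa_x,\gamma)$. It is $e$-regular because its first $N$ parts are distinct and the core $(x,\gamma)$ is $e$-regular.
\end{proof}

\section{Jucys-Murphy elements and central elements}

Let $r,s\ge1$ and $n=r+s$, and put
\[
\Omega:=\delta+\rho J_n\in H_n .
\]

\subsection{Partial traces}
Let $\ptr\colon H_n\to H_{n-1}$ be the map which closes the last strand on the right. It is a map of $H_{n-1}$-bimodules, with $\ptr(1)=\delta$ and $\ptr(S_{n-1})=\rho$. The identity below underlies the well-known expression for the Markov trace in terms of Jucys-Murphy elements.

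\begin{lemma}\label{lem:ptr}
For $f\in H_n$ we have $\tau(\ptr f)=\tau(f\Omega)$. Consequently, $\ptr f=0$ if $f\Omega=0$ or $\Omega f=0$.
\end{lemma}

\begin{proof}
For $f\in H_{n-1}$ both sides are $\delta\tau(f)$. It remains to consider $f=hS_{n-1}h'$ with $h,h'\in H_{n-1}$, for which $\tau(f)=0$. By \eqref{eq:JM},
\[
S_{n-1}J_n=1+J_{n-1}S_{n-1}+\xi J_n .
\]
Hence $\tau(f\Omega)=\rho\,\tau(h'hS_{n-1}J_n)=\rho\,\tau(h'h)=\tau(\ptr f)$.

Now for $h\in H_{n-1}$ we have $\tau(h\ptr f)=\tau(hf\Omega)=\tau(h\Omega f)$. The last assertion follows since $\tau$ is nondegenerate.
\end{proof}

Put $A=\,\uparrow^r$, $B=\,\uparrow^s$ and $B^*=\,\downarrow^s$. Let $\beta\colon A\otimes B\to B\otimes A$ and $c\colon A\otimes B^*\to B^*\otimes A$ be the braidings, in which the strands of $A$ pass over the others. For $f\colon A\otimes B\to B\otimes A$, bending the strands of $B$ gives
\[
\hat f:=(\mathrm{ev}_B\otimes1_{A\otimes B^*})(1_{B^*}\otimes f\otimes1_{B^*})(1_{B^*\otimes A}\otimes\mathrm{coev}_B)\colon B^*\otimes A\to A\otimes B^* .
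\]
We obtain a linear isomorphism
\[
\zeta\colon H_n\to H_{r,s},\qquad\zeta(g):=\widehat{\beta g}\circ c .
\]
In case (C) this is the usual bijection between permutations and walled Brauer diagrams \cite{BS}, up to the order of the last $s$ vertices.

\begin{prop}\label{prop:criterion}
Let $g\in H_n$.
\begin{enumerate}[\rm(1)]
\item The element $\zeta(g)$ commutes with all $S_i$ $(i\ne r)$ if and only if $g$ commutes with the subalgebra $H_r\otimes H_s$.
\item If this holds and $\Omega g=g\Omega=0$, then $E\zeta(g)=\zeta(g)E=0$. In particular, $\zeta(g)$ is central.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows by sliding crossings along the bent strands and through $\beta$ and $c$.

For (2), put $f=\beta g$. Since $f\Omega=0$, closing the last strand of $f$ on the right gives zero by Lemma \ref{lem:ptr}. We claim that closing the first strand on the left also gives zero. Let $\Omega'$ be the image of $\Omega$ under $S_i\mapsto S_{n-i}$. By symmetry it is enough to show $\Omega'f=0$.

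Put $\omega=S_1S_2\cdots S_{n-1}$ and $u=S_{r+1}\cdots S_{n-1}\in1\otimes H_s$. Then $\Omega'=\omega\Omega\omega^{-1}$; this is clear in case (C) and follows from \eqref{eq:JM} in case (Q). The product $\beta u$ is a positive permutation braid taking position $n$ to position $1$. So $\beta u=\omega\beta'$ for a braid $\beta'\in H_{n-1}$. As $\beta'$ commutes with $\Omega$, and $u$ commutes with $g$, we get
\[
\Omega'f=\beta u\,\Omega\,u^{-1}g=\beta u\,\Omega g\,u^{-1}=0 .
\]

Joining the two middle outputs of $\hat f$ by a cap closes $f$ on the right. Thus $E\zeta(g)=0$. Joining the two middle inputs of $\hat f$ by a cup closes $f$ on the left, so this also gives zero.

Finally, consider the composite of $c$ with the cup of $E$. It has three layers: the $r-1$ upward through strands lie on top, the arc lies in the middle, and the $s-1$ downward through strands lie at the bottom. We can move the arc within its own layer. Up to a power of $\rho$, the composite therefore consists of the braiding of the through strands, followed by a cup in the middle of $B^*\otimes A$, followed by braids on $B^*$ and on $A$ separately. These last braids pass through $\hat f$ as in (1). Hence $\zeta(g)E=0$.
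\end{proof}

\begin{remark}
The simplest example is the antisymmetrizer $g$, for $d\equiv n-1$. Its image in $B_{r,s}(\delta)$ is studied in \cite[Section 4]{AST}.
\end{remark}

\subsection{Frobenius twists in tensor space}

\begin{prop}\label{prop:scalar}
Let $m\ge1$, and let $D\subset V^{\otimes n}$ be a submodule isomorphic to $\Det^m\otimes U^F$, where $U$ is a homogeneous polynomial $\dot G$-module. Then $J_n$ acts on $D$ as the scalar $q^{m-N}[m-N]$.
\end{prop}

\begin{proof}
In case (C), let $E_{\alpha\beta}$ be the action on $V^{\otimes n}$ of a matrix unit of $\mathfrak{gl}_N$, and let $E^{(i)}_{\alpha\beta}$ be its action on the $i$-th factor alone. Then
\begin{equation}\label{eq:casimir}
\sum_{k\ne i}(i,k)=\sum_{\alpha,\beta}E_{\beta\alpha}^{(i)}E_{\alpha\beta}-N=\sum_{\alpha,\beta}E_{\alpha\beta}E_{\beta\alpha}^{(i)}-N .
\end{equation}
On $D$, the operator $E_{\alpha\beta}$ is $m$ if $\alpha=\beta$ and $0$ otherwise. The assertion follows.

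In case (Q), let $\Theta_M$ denote the double braiding of $M\otimes V$. By \eqref{eq:JM}, $1+\xi J_n$ acts as $\Theta_{V^{\otimes(n-1)}}$. If $\Theta_M$ is a scalar $\sigma$, then the same is true for the subquotients of direct sums of copies of $M$, and the hexagon axioms give
\begin{equation}\label{eq:hexagon}
\Theta_{M\otimes M'}=\sigma\,(1_M\otimes\Theta_{M'}).
\end{equation}
The modules $\Det\otimes V$ and $\dot V^F\otimes V$ are simple by (G3). So $\Theta_{\Det}$ and $\Theta_{\dot V^F}$ are scalars. Since $U$ is a subquotient of a direct sum of copies of one tensor power of $\dot V$, it follows that $\Theta_D$ is a scalar.

By rigidity, the inclusion $\iota\colon D\to V^{\otimes(n-1)}\otimes V$ factors as
\[
\iota=(f\otimes1_V)(1_D\otimes\mathrm{coev}),\qquad f\colon D\otimes V^*\to V^{\otimes(n-1)},
\]
where $\mathrm{coev}$ spans $\Hom_G(\kk,V^*\otimes V)$. By naturality, $(1+\xi J_n)\iota=(f\otimes1)\Theta_{D\otimes V^*}(1\otimes\mathrm{coev})$. This is a multiple of $\iota$ by \eqref{eq:hexagon}. Thus $J_n$ is a scalar on $D$.

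To compute the scalar, we may replace $D$ by a simple submodule $L(\nu)$. Here $\nu_N\ge1$ and $\nu_N\equiv m\pmod e$. Since $V^*\simeq L(0,\dots,0,-1)$, fact (G3) gives $L(\nu)\otimes V^*\simeq L(\nu^-)$, where $\nu^-$ is obtained by removing the last box of row $N$. So $D$ lies in $L(\nu^-)\otimes V$ for a submodule $L(\nu^-)$ of $V^{\otimes(n-1)}$. The removed box has content $\nu_N-N$. Applying (G2) to $J_1+\dots+J_n$ and to $J_1+\dots+J_{n-1}$ gives the result.
\end{proof}

\section{Center of the quantized walled Brauer algebra}

Let $R_N(a,b)$ be the space of polynomial functions of two $N\times N$ matrices $X,Y$ over $\kk$ which have bidegree $(a,b)$ and are invariant under simultaneous conjugation.

\begin{prop}\label{prop:embedding}
Let $N\ge2$, $a,b\ge0$ and $0\le y<e$, and let $(x,\gamma)$ be an $e$-core. Suppose that
\[
r=|\kappa_x|+|\gamma|+ea,\qquad s=|\kappa_y|+eb,\qquad x+y+d\equiv2N-1\pmod e .
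\]
Then there is a surjective linear map $\Phi\colon H_n\to R_N(a,b)$ which vanishes on
\[
\Omega H_n+H_n\Omega+[H_r\otimes H_s,H_n].
\]
It induces an injective linear map $R_N(a,b)^*\to Z(H_{r,s})$.
\end{prop}

The partition $\gamma$ serves only to reach all residues of $r$ and $s$ modulo $e$; the main idea is already present when $\gamma=\emptyset$. We set up notation and prove two lemmas first.

Put $j=|\gamma|$ and $m=x+y+(e-1)(N-1)$, so that
\begin{equation}\label{eq:m}
m-N\equiv-d\pmod e .
\end{equation}
Choose $l\ge1$ at least the number of rows of $\gamma$, and let $\bV=V\oplus V'$ be the natural module of $\bG=G(N+l)$. Let $\eps_1\in H_r$ and $\eps_2\in H_s$ be the block idempotents for the cores $(\kappa_x,\gamma)$ and $\kappa_y$. We regard them as elements of $H_r\otimes H_s\subset H_n$, and set
\[
\eps=\eps_1\eps_2,\qquad P=\eps_1\bV^{\otimes r},\qquad P'=\eps_2\bV^{\otimes s},\qquad M=P\otimes P'=\eps\bV^{\otimes n}.
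\]
By Lemma \ref{lem:cores} (2), we have $P_i=0$ for $i<j$. Hence $M_i=0$ for $i<j$, and $M_j=P_j\otimes P'_0$.

By Lemmas \ref{lem:trunc} and \ref{lem:cores} (2), $P_j$ is a direct sum of modules $T(\kappa_x+e\la)\boxtimes T(\gamma)$ with $|\la|=a$. Each $\la$ with at most $N$ rows occurs, because $T(\kappa_x+e\la,\gamma)$ is a summand of $P$ by (G2). Also $T(\gamma)=L(\gamma)$, since $\gamma$ is a core. The same reasoning applies to $P'_0$. So (G3) gives
\begin{equation}\label{eq:P}
P_j\simeq(\St_x\otimes W^F)\boxtimes L(\gamma),\qquad P'_0\simeq\St_y\otimes W'^F .
\end{equation}
Here $W$ and $W'$ are tilting $\dot G$-modules which contain every indecomposable polynomial tilting module of degree $a$ and $b$, respectively, as a summand. Reordering the factors by the braiding, we identify
\begin{equation}\label{eq:Mj}
M_j=\bigl(\St_x\otimes\St_y\otimes(W\otimes W')^F\bigr)\boxtimes L(\gamma).
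\end{equation}

A comparison of highest weights shows that $\St_x^*\otimes\Det^m\simeq\St_y$. This module is simple over $G_1$. Therefore $\St_x\otimes\St_y$ contains a $G$-submodule $\ell\simeq\Det^m$, and $\ell$ is its only $G_1$-submodule isomorphic to $\Det^m$.

For a $G$-module $K$, let $D(K)$ be the sum of its submodules of the form $\Det^m\otimes U^F$, with $U$ polynomial of degree $a+b$. Modules of this form are closed under direct sums and quotients. So $D(K)$ is itself of this form, and $D(-)$ is an additive functor. In particular,
\[
\mathcal D:=D\bigl((\bV^{\otimes n})_j\bigr)
\]
is an $H_n$-module. By \eqref{eq:Mj} and the uniqueness of $\ell$,
\begin{equation}\label{eq:epsD}
\eps\mathcal D=D(M_j)=\bigl(\ell\otimes(W\otimes W')^F\bigr)\boxtimes L(\gamma).
\end{equation}

\begin{lemma}\label{lem:theta}
For $h\in H_n$, the element $\eps h\eps$ acts on \eqref{eq:epsD} as $1\otimes\theta(h)\otimes1$, where
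\[
\theta\colon H_n\to\End_{\dot G}(W\otimes W')
\]
is surjective. If $h_0\in H_r\otimes H_s$, then $\theta(h_0)\in\End_{\dot G}(W)\otimes\End_{\dot G}(W')$ and $\theta([h_0,h])=[\theta(h_0),\theta(h)]$.
\end{lemma}

\begin{proof}
The map $\theta$ is the composite
\[
H_n\to\End_\bG(M)\to\End_{G\times G'}(M_j)\to\End_{G\times G'}(\eps\mathcal D)=\End_{\dot G}(W\otimes W').
\]
The first arrow is surjective by (G2), and the second by Lemma \ref{lem:trunc}. The third is surjective because every endomorphism of $W\otimes W'$ acts on \eqref{eq:Mj}.

Since $\St_x$ and $\St_y$ are simple over $G_1$, the modules in \eqref{eq:P} have endomorphism algebras $\End_{\dot G}(W)$ and $\End_{\dot G}(W')$. This gives the assertion on $\theta(h_0)$. The last formula holds because $h_0$ commutes with $\eps$.
\end{proof}

\begin{lemma}\label{lem:kill}
The element $\Omega\eps_1=\eps_1\Omega$ annihilates $\mathcal D$.
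\end{lemma}

\begin{proof}
For a $j$-element subset $I\subset\{1,\dots,n\}$, let $\bV^I$ be the tensor product with $V'$ in the positions $I$ and $V$ elsewhere. Then $\mathcal D=\bigoplus_ID(\bV^I)$. Since $P_i=0$ for $i<j$,
\begin{equation}\label{eq:killI}
\eps_1\bV^I=0\qquad\text{unless } I\subset\{1,\dots,r\}.
\end{equation}
Let $I_0=\{1,\dots,j\}$. For $w\in\sym_n$, the operator $S_w$ is a $G$-isomorphism from $\bV^{I_0}$ onto $\bV^{wI_0}$. This is clear for $w\in\sym_j\times\sym_{n-j}$. A shortest coset representative only moves factors $V'$ to the right past factors $V$, so for it only the first line of \eqref{eq:action} is used. It follows that
\[
\eps_1\mathcal D=H_r\,\eps_1D(\bV^{I_0}),\qquad D(\bV^{I_0})=V'^{\otimes j}\otimes D(V^{\otimes(n-j)}).
\]
As $\Omega$ commutes with $H_r$, it suffices to show that $\eps_1\Omega v=0$ for $v\in D(\bV^{I_0})$.

For $i\le j$, the vector $S_{(i,n)}v$ lies in some $\bV^I$ with $n\in I$, so $\eps_1$ kills it by \eqref{eq:killI}. The remaining sum $\sum_{j<i<n}S_{(i,n)}$ is the last Jucys-Murphy element of the last $n-j$ strands. By Proposition \ref{prop:scalar}, it multiplies $v$ by $q^{m-N}[m-N]$. Now apply \eqref{eq:vanish} and \eqref{eq:m}.
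\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:embedding}]
Write $X_T$ for the action of a matrix $X$ on a polynomial $\dot G$-module $T$, and define
\[
\Phi(h)(X,Y):=\tr\bigl(\theta(h)\circ(X_W\otimes Y_{W'})\bigr).
\]
This belongs to $R_N(a,b)$. By Lemma \ref{lem:kill}, both $\eps\Omega$ and $\Omega\eps$ annihilate the $H_n$-module $\mathcal D$. So $\theta$, and hence $\Phi$, vanishes on $\Omega H_n+H_n\Omega$. For $h_0\in H_r\otimes H_s$, the operator $\theta(h_0)$ commutes with $X_W\otimes Y_{W'}$ by Lemma \ref{lem:theta}. Thus $\Phi([h_0,h])=0$.

By Donkin's theorem \cite{Do92}, the invariants of two matrices are generated, in any characteristic, by the traces of words in $X$ and $Y$ on the exterior powers $\bigwedge^t\dot V$. The trace of a product of operators is the trace of their tensor product composed with a cyclic permutation of the factors. Hence $R_N(a,b)$ is spanned by functions
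\[
\tr\bigl(\varphi\circ(X_T\otimes Y_{T'})\bigr),\qquad\varphi\in\End_{\dot G}(T\otimes T'),
\]
where $T$ and $T'$ are tensor products of exterior powers, of degrees $a$ and $b$. These modules are tilting. Decompose them into indecomposable summands. Only the diagonal blocks of $\varphi$ contribute to the trace, and the summands occur in $W$ and $W'$. Since $\theta$ is surjective, so is $\Phi$.

For $\psi\in R_N(a,b)^*$, define $g_\psi\in H_n$ by $\tau(g_\psi h)=\psi(\Phi(h))$ for all $h\in H_n$. Then $g_\psi$ commutes with $H_r\otimes H_s$, and $\Omega g_\psi=g_\psi\Omega=0$. By Proposition \ref{prop:criterion}, the map $\psi\mapsto\zeta(g_\psi)$ is the required injection.
\end{proof}

Multiplication by $\tr X$ or $\tr Y$ shows that $\dim R_N(a,b)$ is nondecreasing in $a$ and $b$. The following estimate is a standard use of Littlewood-Richardson coefficients; compare \cite{PPY}.

\begin{lemma}\label{lem:count}
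Fix $\eta>0$. If $w$ is sufficiently large and $N\ge(2+\eta)\sqrt{2w}$, then $\dim R_N(w,w)\ge\frac12\binom{2w}{w}$ over every field.
\end{lemma}

\begin{proof}
The invariants form the kernel of a linear map defined over $\Z$, so it is enough to work over $\C$. There the Cauchy formula gives
\[
\dim R_N(w,w)=\sum_\nu\sum_{\la,\mu}(c^\nu_{\la\mu})^2,
\]
where $\la,\mu$ are partitions of $w$, and $\nu$ is a partition of $2w$ with at most $N$ rows. Let $f^\nu$ be the number of standard tableaux of shape $\nu$. From $f^\nu=\sum c^\nu_{\la\mu}f^\la f^\mu$ and the Cauchy-Schwarz inequality, we get
\[
(f^\nu)^2\le(w!)^2\sum_{\la,\mu}(c^\nu_{\la\mu})^2 .
\]
The sum $\sum_\nu(f^\nu)^2$ counts the permutations of $2w$ letters with no decreasing subsequence longer than $N$. The longest decreasing subsequence of a random permutation of $2w$ letters has length $(2+o(1))\sqrt{2w}$ in probability \cite{VK}. So this sum is at least $(2w)!/2$ for large $w$.
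\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For each $e\ge2$ there is an integer $t_e$ with the following property. In both cases {\rm(C)} and {\rm(Q)}, for every $d\in\Z$ and all $r,s\ge t_e$,
\[
4^{\min(r,s)/(5e)}\ \le\ \dim Z(H_{r,s})\ \le\ \mathsf p(r+s)\binom{r+s}{r}.
\]
\end{theorem}

\begin{proof}
Choose $\alpha$ with $1/(5e)<\alpha<1/(5e-4)$, and then $\eta>0$ with
\begin{equation}\label{eq:alpha}
\alpha\bigl(e+(e-1)(2+\eta)^2\bigr)<1 .
\end{equation}
Put $t=\min(r,s)$ and $w=\lfloor\alpha t\rfloor$. Let $N$ be the least integer with $N\equiv1\pmod{2e}$ and $N\ge(2+\eta)\sqrt{2w}$. For every $x$ we then have
\[
|\kappa_x|=xN+(e-1)\binom N2\equiv x\pmod e .
\]
Choose $0\le y<e$ with $y\equiv s$. By Lemma \ref{lem:cores} (1), there is an $e$-core $(x,\gamma)$ with $x\equiv1-d-y$ and $x+|\gamma|\equiv r$. We may take it from a finite list depending only on $e$. The numbers
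\[
a=\frac{r-|\kappa_x|-|\gamma|}{e},\qquad b=\frac{s-|\kappa_y|}{e}
\]
are integers. Both $|\kappa_x|+|\gamma|$ and $|\kappa_y|$ equal $(e-1)(2+\eta)^2w+O(\sqrt t)$. So \eqref{eq:alpha} implies $a,b\ge w+3$ for large $t$. Proposition \ref{prop:embedding} and Lemma \ref{lem:count} give, for large $t$,
\[
\dim Z(H_{r,s})\ge\dim R_N(a,b)\ge\tfrac12\binom{2w}{w}\ge4^{t/(5e)} .
\]

For the upper bound, Proposition \ref{prop:criterion} (1) embeds the center in the centralizer of $H_r\otimes H_s$ in $H_n$. Via $\tau$, this centralizer is dual to $H_n/[H_r\otimes H_s,H_n]$. The quotient is spanned by one basis element of minimal length from each orbit of $\sym_r\times\sym_s$ acting on $\sym_n$ by conjugation. This is clear in case (C). In case (Q) it follows from He's theorem \cite{He} that every element of an orbit can be brought to minimal length by simple conjugations which do not increase the length, and that the elements of minimal length are strongly conjugate under $\sym_r\times\sym_s$. The orbits correspond to the $\sym_n$-orbits of pairs consisting of a permutation and an $r$-element subset. There are at most $\mathsf p(n)\binom nr$ of these.
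\end{proof}

Let $\mathbf q$ and $\boldsymbol\rho$ be indeterminates. Let $\mathcal A$ be a subring of $\C(\mathbf q,\boldsymbol\rho)$ which contains $\mathbf q^{\pm1}$, $\boldsymbol\rho^{\pm1}$ and $(\boldsymbol\rho-\boldsymbol\rho^{-1})/(\mathbf q-\mathbf q^{-1})$, with a homomorphism to $\kk$ sending these to $q^{\pm1}$, $\rho^{\pm1}$ and $\delta$. The generic algebra $H^{\mathcal A}_{r,s}$ is free over $\mathcal A$ and specializes to $H_{r,s}$ \cite[Section 6]{JK}. Let $Z^{\mathrm{gen}}_{r,s}$ be the $\kk$-span of the image of its center. This algebra contains all supersymmetric polynomials with integer coefficients in the Jucys-Murphy elements.

\begin{corollary}\label{cor:generic}
We have $\dim Z^{\mathrm{gen}}_{r,s}\le|\Lambda_{r,s}|$. Hence the number of elements needed to generate $Z(H_{r,r})$ as a module over $Z^{\mathrm{gen}}_{r,r}$ grows exponentially with $r$.
\end{corollary}

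\begin{proof}
Over $\C(\mathbf q,\boldsymbol\rho)$ the center has dimension $|\Lambda_{r,s}|$ \cite[Section 6]{JK}. So for any $|\Lambda_{r,s}|+1$ central elements of $H^{\mathcal A}_{r,s}$, the minors of that size of their coordinate matrix vanish. Their specializations are therefore linearly dependent. The second assertion follows from Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $\kk$ be any field and let $\delta\in\kk$. If $\kk$ has characteristic $p>0$ and $\delta\in\Fp$, then $\dim Z(B_{r,r}(\delta))$ grows exponentially with $r$. In all other cases, $\dim Z(B_{r,s}(\delta))=|\Lambda_{r,s}|$ for all $r$ and $s$.
\end{corollary}

\begin{proof}
The first case is Theorem \ref{thm:main}. In characteristic zero, the center consists of supersymmetric polynomials by \cite[Theorem 1.1]{Hirota}. The preceding argument bounds its dimension above by $|\Lambda_{r,s}|$, and semicontinuity gives the opposite bound.

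Suppose that the characteristic is $p$ and $\delta\notin\Fp$. The elementary supersymmetric polynomials are central over $\Z[\delta]$. By \cite[Corollary 3.3]{JK}, their generating function acts on the cell module of a bipartition $(\la,\mu)$ as
\[
\prod_{c}(1+cz)\Big/\prod_{c'}\bigl(1-(c'+\delta)z\bigr),
\]
where $c$ and $c'$ run over the contents of $\la$ and $\mu$. No cancellation occurs, so this function determines $|\mu|$. For $r,s\ge1$, the ideal generated by $E$ thus shares no central character with the quotient $\kk[\sym_r\times\sym_s]$, and it is a direct factor. The idempotent $E/\delta$ makes this ideal Morita equivalent to $B_{r-1,s-1}(\delta)$. The result follows by induction.
\end{proof}

\section{Gelfand-Zetlin subalgebras}

In this section we are in case (C). Let $e_{i,k}$ be the diagram with arcs joining $i$ and $k$ in both rows and vertical strands elsewhere. The Jucys-Murphy elements of $B_{r,s}(\delta)$, as defined in \cite{JK}, are
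\[
L_k=\sum_{i<k}(i,k)\quad(k\le r),\qquad
L_k=\delta-\sum_{i\le r}e_{i,k}+\sum_{r<i<k}(i,k)\quad(k>r).
\]
They generate a commutative algebra $A_{r,s}$. For a semisimple walled Brauer algebra over $\C$, this is the Gelfand-Zetlin subalgebra of \cite[Section 4]{JK}, and it contains the center.

Let $*$ be the anti-involution which turns diagrams upside down. It fixes each $L_k$, so it fixes $A_{r,s}$ pointwise. On $\kk\sym_n$ we also write $*$ for $w\mapsto w^{-1}$, so that $\zeta(g^*)=\zeta(g)^*$. For $f\in R_N(a,b)$, put $f^*(X,Y):=f(X^T,Y^T)$.

\begin{lemma}\label{lem:star}
The map of Proposition \ref{prop:embedding} satisfies $\Phi(h^*)=\Phi(h)^*$.
\end{lemma}

\begin{proof}
For the standard contravariant form on $\bV^{\otimes n}$, the adjoint of $h$ is $h^*$. The idempotents $\eps_1$ and $\eps_2$ are combinations of class sums, so they are self-adjoint. Hence the modules \eqref{eq:P} carry nondegenerate contravariant forms. Since the Steinberg modules are simple over $G_1$ and $L(\gamma)$ is simple, these forms are products of contravariant forms on the factors.

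Write the action of $\eps h\eps$ on \eqref{eq:Mj} as $\sum_iu_i\otimes\varphi_i\otimes1$, with $u_i\in\End_{G_1}(\St_x\otimes\St_y)$ and $\varphi_i\in\End_\kk(W\otimes W')$. Let $\sigma(u)$ be the scalar by which $u$ acts on $\ell$. Denoting adjoints by $*$, we have
\[
\theta(h)=\sum_i\sigma(u_i)\varphi_i,\qquad\theta(h^*)=\sum_i\sigma(u_i^*)\varphi_i^* .
\]
Now $\sigma(u^*)$ is the scalar by which $u$ acts on $(\St_x\otimes\St_y)/\ell^\perp\simeq\Det^m$.

The $G_1$-module $\St_x\otimes\St_y$ is projective, and the restricted enveloping algebra of $\mathfrak{gl}_N$ is symmetric. So in a decomposition into indecomposables, the unique summand with socle $\Det^m$ is also the unique summand with head $\Det^m$. The diagonal block of $u$ on this summand has a single eigenvalue, and both $\sigma(u)$ and $\sigma(u^*)$ are equal to it. Thus $\theta(h^*)=\theta(h)^*$. The lemma follows because the adjoint of $X_W\otimes Y_{W'}$ is $(X^T)_W\otimes(Y^T)_{W'}$.
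\end{proof}

\begin{theorem}\label{thm:GZ}
Let $\kk$ have characteristic $p$ and let $\delta\in\Fp$. For all sufficiently large $r$ and $s$, the central elements of $B_{r,s}(\delta)$ fixed by $*$ form a subspace of codimension at least $4^{\min(r,s)/(5p)}$ in the center. In particular, the same bound holds for the codimension of $A_{r,s}\cap Z(B_{r,s}(\delta))$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:star}, the codimension is at least the rank of $1-*$ on $R_N(a,b)$, for any data as in Proposition \ref{prop:embedding}. Let $N\ge3$ and $f=\tr(X^2Y^2XY)$. Over $\Z$ we have $\tr([X,Y]^3)=3(f-f^*)$. Since $\tr[X,Y]=0$, Newton's identity shows that $f-f^*$ is the trace of $[X,Y]$ on $\bigwedge^3\dot V$. This is nonzero in every characteristic, as every matrix with zero diagonal is a commutator.

Suppose $a,b\ge3$, and consider $1-*$ on $R_N(a-3,b-3)$. Multiplication by $f-f^*$ embeds its kernel in $(1-*)R_N(a,b)$. Multiplication by $(\tr X\tr Y)^3$ embeds its image in the same space. Therefore
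\begin{equation}\label{eq:rank}
\dim\,(1-*)R_N(a,b)\ge\tfrac12\dim R_N(a-3,b-3).
\end{equation}
With the choices made in the proof of Theorem \ref{thm:main}, the right side is at least $\frac14\binom{2w}{w}$. This exceeds $4^{\min(r,s)/(5p)}$ for large $r$ and $s$.
\end{proof}

\begin{example}
Take $N=a=b=3$, $x=y=0$ and $\gamma=\emptyset$. By \eqref{eq:rank}, the algebra $B_{6p-3,\,6p-3}(5)$ has, in characteristic $p$, a central element which is not a polynomial in the Jucys-Murphy elements. For $p=2$ this is the algebra $B_{9,9}(1)$.
\end{example}

\section{Center of the Brauer algebra}

We remain in case (C), and assume that $p$ is odd. The \emph{Brauer algebra} $B_n(\delta)$ has as a basis the perfect matchings $\pi$ of $2n$ vertices, arranged in two rows. It is generated by $\sym_n$ and the diagrams $e_{i,j}$. Let $R'_N(a)$ be the space of polynomial functions of degree $a$ of one $N\times N$ matrix $X$ which are invariant under conjugation by the orthogonal group $O_N$.

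\begin{prop}\label{prop:brauer}
Let $N\ge2$, $0\le x<p$ and $a\ge0$. If $\delta=2N-2x$ in $\kk$ and $n=|\kappa_x|+pa$, then $\dim Z(B_n(\delta))\ge\dim R'_N(a)$.
\end{prop}

Here the coefficients of the central elements will be given by a Cartier operator, as in the theory of Frobenius splitting \cite{BK}. Let $Y=(y_{\alpha\beta})$ be a generic symmetric matrix. We identify $\kk[Y]$ with the symmetric algebra of $S^2V$ by $y_{\alpha\beta}=v_\alpha v_\beta$, and put
\[
C:=\prod_{\alpha\ge\beta}\Bigl(\frac{\partial}{\partial y_{\alpha\beta}}\Bigr)^{p-1},\qquad C_x(f):=C\bigl((\det Y)^{p-1-x}f\bigr).
\]
These operators commute with multiplication by $p$-th powers, and $C$ kills every partial derivative. A matching $\pi$ defines a $GL_N$-homomorphism
\[
\mu_\pi\colon V^{\otimes2n}\to\kk[Y],\qquad
v_{\alpha_1}\otimes\dots\otimes v_{\alpha_{2n}}\mapsto\prod_{\{i,j\}\in\pi}y_{\alpha_i\alpha_j}.
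\]
Let $\chi(X)$ be the trace of $X$ on $\St_x$.

\begin{lemma}\label{lem:cartier}
Assume the hypotheses of Proposition \ref{prop:brauer}.
\begin{enumerate}[\rm(1)]
\item If $\{i,j\}\in\pi$, then $\delta\,C_x\mu_\pi+\sum_{k\ne i,j}C_x\mu_{(i,k)\pi}=0$. Here $k$ runs over the vertices of both rows.
\item The polynomial $C_x(\chi(XY))$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix unit $E_{\alpha\beta}$ acts on $\kk[Y]$ as a linear vector field. If $\alpha\ne\beta$, it has divergence $0$ and kills $\det Y$. If $\alpha=\beta$, it has divergence $N+1$ and multiplies $\det Y$ by $2$. Since $C$ kills derivatives, integration by parts gives
\[
C_xE_{\alpha\beta}=0\quad(\alpha\ne\beta),\qquad C_xE_{\alpha\alpha}=(2x+1-N)\,C_x .
\]
By \eqref{eq:casimir}, $\sum_{k\ne i}C_x\mu_{(i,k)\pi}=(2x+1-2N)\,C_x\mu_\pi$. The term $k=j$ is $C_x\mu_\pi$, and the assertion follows.

(2) Since $\St_x$ is simple, each of its matrix coefficients is a linear combination of the functions $Y\mapsto\chi(XY)$. Let $m_i$ be the $i\times i$ minor in the lower left corner of $Y$. The matrix coefficient from the highest to the lowest weight vector is, up to a scalar, $(\det Y)^x\prod_{i<N}m_i^{p-1}$. So it suffices to show that $C\bigl(\prod_{i\le N}m_i^{p-1}\bigr)\ne0$.

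Give $y_{\alpha\beta}$ the weight $(\alpha-\beta)^2$. The unique term of least weight in $m_i$ is its diagonal $\prod_{k\le i}y_{N-i+k,\,k}$. Hence $\prod_{\alpha\ge\beta}y_{\alpha\beta}^{p-1}$ has coefficient $1$ in $\prod_{i\le N}m_i^{p-1}$. The operator $C$ sends this monomial to $\pm1$ and kills all other monomials of the same degree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:brauer}]
For a polynomial $GL_N$-module $T$, let $\mathcal P(T)$ be the space of functions $X\mapsto\tr(\varphi X_T)$ with $\varphi\in\End_{O_N}(T)$. By the first fundamental theorem for $O_N$ \cite{DP}, the space $\mathcal P(V^{\otimes n})$ is spanned by the functions $P_\pi(X)=\tr(\pi X^{\otimes n})$, where a matching acts on $V^{\otimes n}$ in the usual way. By the same theorem, each $O_N$-invariant polynomial $f$ determines a polynomial $\tilde f$ with
\[
\tilde f(X,gg^T)=f(g^TXg).
\]
The map $f\mapsto\tilde f$ is an injective ring homomorphism. We have $\tilde\chi=\chi(XY)$ and $\tilde P_\pi=\mu_\pi(X^{\otimes n})$, where a copy of $X\in V\otimes V$ is placed on each vertical pair of vertices. Define $\Psi(f):=C_x(\tilde f)$ for $f\in\mathcal P(V^{\otimes n})$.

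For a linear form $\psi$ on the image of $\Psi$, put
\[
z_\psi:=\sum_\pi c_\pi\,\pi\in B_n(\delta),\qquad c_\pi:=\psi(\Psi(P_\pi)).
\]
The map $\psi\mapsto z_\psi$ is injective. Since $P_\pi$ is unchanged when $\pi$ is conjugated by a permutation, $z_\psi$ commutes with $\sym_n$. The product of $z_\psi$ with $e_{i,j}$, on either side, involves only matchings $\pi$ with the arc $\{i,j\}$ in the corresponding row. The coefficient of such a matching is $\delta c_\pi+\sum_{k\ne i,j}c_{(i,k)\pi}$, which is zero by Lemma \ref{lem:cartier} (1). Thus $z_\psi$ is central.

It remains to bound the rank of $\Psi$. As in \eqref{eq:P}, $V^{\otimes n}$ has a summand $\St_x\otimes W^F$, where $W$ contains every indecomposable polynomial tilting module of degree $a$. By Zubkov's theorem \cite{Zubkov}, for odd $p$ the $O_N$-invariants of $X$ are generated by the traces of words in $X$ and $X^T$ on exterior powers. A transpose can be expressed by means of the $O_N$-invariant form on $\bigwedge^tV$. So the argument for the surjectivity of $\Phi$ gives $\mathcal P(W)=R'_N(a)$.

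By the same theorem, $R'_N(a)$ has a basis of polynomials $f$ with coefficients in $\Fp$. For these, $f^p\in\mathcal P(W^F)$. Hence $\chi f^p\in\mathcal P(V^{\otimes n})$, and
\[
\Psi(\chi f^p)=\tilde f^{\,p}\cdot C_x(\chi(XY)).
\]
These elements are linearly independent by Lemma \ref{lem:cartier} (2).
\end{proof}

\begin{theorem}\label{thm:brauer}
Let $\kk$ have odd characteristic $p$ and let $\delta\in\Fp$. Then
\[
\dim Z(B_n(\delta))\ge2^{n/(5p)}
\]
for all sufficiently large $n$ such that $(\delta-1)^2+8n$ is a square in $\Fp$. In particular, this holds for all large multiples of $p$.
\end{theorem}

\begin{proof}
Take $\alpha$ and $\eta$ as in the proof of Theorem \ref{thm:main}, with $e=p$, and put $w=\lfloor\alpha n\rfloor$. By hypothesis, the equation $N(N+1-\delta)=2n$ is solvable in $\Fp$. Let $N$ be the least integer solution with $N\ge(2+\eta)\sqrt{2w}$, and define $0\le x<p$ by $\delta=2N-2x$. Then $|\kappa_x|\equiv n\pmod p$. By \eqref{eq:alpha}, we have $n=|\kappa_x|+pa$ with $a\ge w$ when $n$ is large. So Proposition \ref{prop:brauer} gives $\dim Z(B_n(\delta))\ge\dim R'_N(w)$.

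As in Lemma \ref{lem:count}, we may bound the last dimension over $\C$. There the Cauchy formula and the Cauchy-Schwarz inequality give
\[
\dim R'_N(w)=\sum_{|\la|=w}\dim\End_{O_N}(\dot L(\la))\ge\frac1{w!}\dim\End_{O_N}(\dot V^{\otimes w})=\frac1{w!}\sum_\nu f^{2\nu},
\]
where $\nu$ runs over the partitions of $w$ with at most $N$ rows. By the Robinson-Schensted correspondence, the last sum counts the fixed point free involutions of $2w$ letters with no increasing subsequence longer than $N$. For a random such involution, the longest increasing subsequence has length $(2+o(1))\sqrt{2w}$ in probability \cite{BR}. Thus, for large $n$,
\[
\dim R'_N(w)\ge\frac{(2w-1)!!}{2\,w!}=2^{-w-1}\binom{2w}{w}\ge2^{n/(5p)}.\qedhere
\]
\end{proof}

\end{document}
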